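\documentclass[12pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Ree}{R}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\parskip\medskipamount

\title[Ree groups acting on polytopes: a short proof]{Ree groups in characteristic 3 acting on polytopes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Leemans, Schulte and Van Maldeghem showed that the simple Ree groups $\Ree(q)$ in characteristic $3$ are automorphism groups of abstract regular polytopes of rank $3$ and of no higher rank, and that no other almost simple group of this type is a C-group. We give a short proof, which treats all $q$ and all ranks above $3$ at once. It also shows that whenever a string of four or more involutions generates $\Ree(q)$, its first or its last member is redundant.
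\end{abstract}

\maketitle

\section{Introduction}

An abstract regular polytope is determined by its automorphism group together with a distinguished string of generating involutions, and the length of this string is the rank of the polytope. For a given family of almost simple groups, one would like to know which members arise in this way, and in which ranks.

The answer is known for several families. The Suzuki groups occur only in rank $3$~\cite{Lee06}. The groups $\PSL_2(q)$ never occur beyond rank $4$~\cite{LV06}, and they reach rank $4$ only for $q=11$ and $q=19$~\cite{LS07}. Many further results are collected in the survey~\cite{Lee19}; for recent work on $G_2(q)$, see~\cite{Che26}.

The Ree groups $\Ree(q)={}^2G_2(q)$, with $q$ an odd power of $3$, were constructed in~\cite{Ree61}. Their case was settled by Leemans, Schulte and Van Maldeghem~\cite{LSV18}, with the following result.

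\begin{theorem}\label{main}
Let $q=3^{2e+1}$ with $e\geq 1$. The group $\Ree(q)$ is a string C-group of rank $3$, and has no string C-group representation of larger rank. Neither $\Ree(3)$ nor any group $G$ with $\Ree(q)<G\leq\Aut(\Ree(q))$ is a C-group.
\end{theorem}

In the language of polytopes, $\Ree(q)$ is the only group between $\Ree(q)$ and $\Aut(\Ree(q))$ that is the automorphism group of a regular polytope, and all its regular polytopes are polyhedra.

The difficulty lies in rank $4$. The proof in~\cite{LSV18}, which is the only one we know of, lists the possible vertex stabilizers and eliminates them in turn. This involves the normalizers of dihedral subgroups, the enumeration of the regular polyhedra for $\PSL_2(8)$, a count in the subgroup lattice, a separate argument for $\Ree(27)$, and an arithmetic study of the subfield subgroups.

The proof given here needs none of these steps, and never identifies the vertex stabilizer. The centralizer of an involution $\tau$ has the form $\langle\tau\rangle\times L_\tau$ with $L_\tau\cong\PSL_2(q)$, and two involutions cannot each lie in the factor $L$ of the other. A generating string $\rho_0,\ldots,\rho_{n-1}$ can therefore be read in a direction for which $\rho_0\notin L_{\rho_{n-1}}$. For $n\geq4$, this forces every automorphism that fixes $\rho_1,\ldots,\rho_{n-1}$ to fix $\rho_0$ as well. On the other hand, if $\rho_1,\ldots,\rho_{n-1}$ generated a proper subgroup, they would all be fixed by some nontrivial inner or field automorphism. So $\rho_0$ is redundant. As in~\cite{LSV18}, we rely on the classification of the maximal subgroups of $\Ree(q)$.

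Several ingredients are taken from earlier work. The argument for the non-simple groups is that of~\cite{LSV18}. The absence of two commuting non-abelian dihedral subgroups is used in~\cite{LSV18} to exclude ranks above $4$, as it was in~\cite{LV06} for $\PSL_2(q)$. The impossibility of interchanging two commuting involutions is used in~\cite{LSV18} for $q=27$. In rank $3$, the existence of three generating involutions of which two commute goes back to Nuzhin~\cite{Nuz97}. We choose the first two generators as in~\cite{LSV18}, and check the intersection property by the argument of Conder and Oliveros~\cite{CO13}. All of these facts are proved again below. What is new is the choice of direction, and the use of automorphisms to deal with all vertex stabilizers simultaneously.

\section{Basic notions}

\subsection{Abstract polytopes and string C-groups}

Let $G$ be a group generated by distinct involutions $\rho_0,\ldots,\rho_{n-1}$. We call this sequence a \emph{generating string} if $\rho_j$ and $\rho_k$ commute whenever $|j-k|\geq2$. The reverse of a generating string is again a generating string. With the given generators, $G$ is a \emph{C-group of rank $n$} if the \emph{intersection property}
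\[
\langle\rho_j\mid j\in J\rangle\cap\langle\rho_j\mid j\in K\rangle
=\langle\rho_j\mid j\in J\cap K\rangle
\]
holds for all $J,K\subseteq\{0,\ldots,n-1\}$. It is a \emph{string C-group} if, in addition, the generators form a generating string. String C-groups of rank $n$ correspond to abstract regular polytopes of rank $n$ (see~\cite[Section 2E]{MS02}), and we work only with the groups.

We write $G_i:=\langle\rho_j\mid j\neq i\rangle$. In a C-group $\langle\rho_i\rangle\cap G_i=1$, so each $G_i$ is a proper subgroup.

\subsection{The Ree groups in characteristic 3}\label{facts}

We write $C_k$ for a cyclic group of order $k$, and $D_{2k}$ for a dihedral group of order $2k$. Automorphisms act on the right, and a simple group is identified with its group of inner automorphisms.

For $q=3^{2e+1}$, the group $\Ree(q)$ has order $q^3(q-1)(q^3+1)$. The smallest one is $\Ree(3)\cong\PSL_2(8):C_3$. For $q>3$, the group $G=\Ree(q)$ is simple and has the following standard properties (see~\cite{Ree61,War66,Kle88}; the last one is~\cite[Theorem C]{Kle88}, see also~\cite{LN85}).

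\begin{itemize}
\item[(R1)] The Sylow $2$-subgroups of $G$ are elementary abelian of order $8$, and $G$ has odd index $2e+1$ in $\Aut(G)$.
\item[(R2)] All involutions of $G$ are conjugate. The centralizer of an involution $\tau$ is $C_G(\tau)=\langle\tau\rangle\times L_\tau$, where $L_\tau\cong\PSL_2(q)$.
\item[(R3)] Up to conjugacy, the maximal subgroups of $G$ are:
\begin{itemize}
\item[(a)] the normalizer of a Sylow $3$-subgroup, of order $q^3(q-1)$;
\item[(b)] two groups $C_m:C_6$, where $m=q+1\pm3^{e+1}$;
\item[(c)] a group $(C_2^2\times D_{(q+1)/2}):C_3$;
\item[(d)] the centralizer of an involution;
\item[(e)] the \emph{subfield subgroups} $\Ree(r)$, where $q=r^p$ for a prime $p$; here $\Ree(r)$ consists of the elements fixed by a field automorphism of $G$ of order $p$.
\end{itemize}
\end{itemize}

Since $L_\tau$ is the commutator subgroup of $C_G(\tau)$, we have $(L_\tau)^\alpha=L_{\tau^\alpha}$ for all $\alpha\in\Aut(G)$.

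We also use two familiar properties of the groups $\PSL_2(k)$, with $k$ a prime power: their involutions form a single conjugacy class, and their nontrivial elements of odd order have abelian centralizers (see~\cite[II.8]{Hup67}).

The next lemma extracts what we need from the list of maximal subgroups.

\begin{lemma}\label{proper}
Let $q>3$, and let $H$ be a proper subgroup of $G=\Ree(q)$ that is generated by involutions and has order divisible by $4$. Then $H$ lies in a maximal subgroup of type {\rm(d)} or {\rm(e)}. In particular, some nontrivial automorphism of $G$ fixes every element of $H$.
\end{lemma}

\begin{proof}
The groups of types (a) and (b) have order twice an odd number, so they do not contain $H$. If $H$ lies in a group of type (c), then it lies in the normal subgroup $C_2^2\times D_{(q+1)/2}$ of index $3$, and hence centralizes an involution. Finally, a group of type (d) is fixed elementwise by a nontrivial inner automorphism, and a group of type (e) by a conjugate of a nontrivial field automorphism.
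\end{proof}

\section{Proof of Theorem~\ref{main}}

Lemma~\ref{nonsimple} disposes of the groups that are not simple. Lemmas~\ref{commute}, \ref{swap} and~\ref{rigid} concern involutions in $\Ree(q)$, and lead to Lemma~\ref{redundant}, which excludes all ranks $n\geq4$. Lemma~\ref{rank3} supplies a representation of rank $3$.

\subsection{Reduction to the simple groups}

\begin{lemma}\label{nonsimple}
If $G=\Ree(3)$, or if $\Ree(q)<G\leq\Aut(\Ree(q))$ with $q>3$, then $G$ is not generated by involutions. Hence $G$ is not a C-group.
\end{lemma}

\begin{proof}
The group $G$ has a proper normal subgroup of odd index, namely $\PSL_2(8)$ or $\Ree(q)$. This subgroup contains every involution of $G$.
\end{proof}

From now on, $G=\Ree(q)$ with $q=3^{2e+1}>3$.

\subsection{String C-groups of rank at least four}

\begin{lemma}\label{commute}
Let $\tau,\tau'$ be non-commuting involutions of $G$. Then any two involutions $\sigma,\sigma'$ of $G$ that centralize $\langle\tau,\tau'\rangle$ commute with each other.
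\end{lemma}

\begin{proof}
The group $H:=\langle\sigma,\sigma',\tau,\tau'\rangle$ is a product of two commuting dihedral groups, so it is solvable. We have $\sigma\neq\tau$, since only one of them commutes with $\tau'$. Thus $H$ contains the four-group $\langle\sigma,\tau\rangle$.

Let $r$ be the least odd power of $3$ such that $H$ embeds in $\Ree(r)$. If $r=3$, then $H$ embeds in $\PSL_2(8)$, being generated by involutions. If $r>3$, then the image of $H$ is a proper subgroup of the simple group $\Ree(r)$, so Lemma~\ref{proper} and the minimality of $r$ show that $H$ embeds in $C_2\times\PSL_2(r)$. In both cases, every nontrivial element of odd order in $H$ has an abelian centralizer in $H$.

Now $(\sigma\sigma')^2$ has odd order, because $G$ has no element of order $4$ by (R1). Its centralizer contains $\tau$ and $\tau'$, and so is not abelian. Hence $(\sigma\sigma')^2=1$.
\end{proof}

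The second part of the following lemma will tell us in which direction to read a generating string.

\begin{lemma}\label{swap}
Let $\sigma,\tau$ be distinct commuting involutions of $G$.
\begin{itemize}
\item[(i)] No automorphism of $G$ interchanges $\sigma$ and $\tau$.
\item[(ii)] Either $\sigma\notin L_\tau$ or $\tau\notin L_\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $\alpha$ interchanges $\sigma$ and $\tau$, then so does every odd power of $\alpha$. We may thus assume that the order of $\alpha$ is a power of $2$. Then $\langle\sigma,\tau,\alpha\rangle$ is a non-abelian $2$-subgroup of $\Aut(G)$, contrary to (R1).

(ii) Suppose that $\sigma\in L_\tau$ and $\tau\in L_\sigma$. By (R2) there is $g\in G$ with $\tau^g=\sigma$. Then $\sigma^g$ and $\tau$ are both involutions of $L_\sigma\cong\PSL_2(q)$, so $\sigma^{gh}=\tau$ for some $h\in L_\sigma$. Since also $\tau^{gh}=\sigma^h=\sigma$, this contradicts (i).
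\end{proof}

\begin{lemma}\label{rigid}
Let $\tau,\tau'$ be non-commuting involutions of $G$, and let $\sigma\notin L_\tau$ be an involution of $G$ that commutes with both. Then every automorphism of $G$ that fixes $\tau$ and $\tau'$ also fixes $\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{commute}, the involutions that commute with both $\tau$ and $\tau'$ form, together with the identity, an elementary abelian subgroup $V$ of $C_G(\tau)$. As $\tau\notin V$, the $2$-group $V\times\langle\tau\rangle$ has order $2|V|$, and so $|V|\leq4$ by (R1). Since $L_\tau$ has index $2$ in $C_G(\tau)$, the set $V\setminus L_\tau$ consists of $\sigma$ and at most one other involution. An automorphism fixing $\tau$ and $\tau'$ preserves $V$ and $L_\tau$, and therefore permutes this set. By Lemma~\ref{swap}(i), it fixes $\sigma$.
\end{proof}

\begin{lemma}\label{redundant}
If $\rho_0,\ldots,\rho_{n-1}$ is a generating string of $G$ with $n\geq4$, then $G_0=G$ or $G_{n-1}=G$. In particular, $G$ is not a string C-group of rank $n\geq4$.
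\end{lemma}

\begin{proof}
By Lemma~\ref{swap}(ii), we may assume that $\rho_0\notin L_{\rho_{n-1}}$, after reversing the string if necessary. The involutions $\rho_{n-1}$ and $\rho_{n-2}$ do not commute, as otherwise $\rho_{n-1}$ would be central in $G$. Since $n\geq4$, both commute with $\rho_0$.

Now apply Lemma~\ref{rigid} with $(\sigma,\tau,\tau')=(\rho_0,\rho_{n-1},\rho_{n-2})$. It shows that an automorphism of $G$ fixing $G_0$ elementwise also fixes $\rho_0$, and hence is trivial. But $G_0$ is generated by involutions and contains the four-group $\langle\rho_1,\rho_{n-1}\rangle$. By Lemma~\ref{proper}, it cannot be a proper subgroup of $G$.
\end{proof}

We note that, in the arXiv text of~\cite{LSV18}, the last step for rank $4$ treats a subgroup $D_{2t}:C_3$ as normal in $(C_2^2\times D_{2t}):C_3$. This does not seem to be justified, since the quotient of the latter group by $D_{2t}$ is the alternating group $A_4$. The argument above does not depend on that step.

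\subsection{String C-groups of rank three}

\begin{lemma}\label{rank3}
The group $G$ is a string C-group of rank $3$.
\end{lemma}

\begin{proof}
Put $m:=q+1+3^{e+1}$. Then $m$ is odd, and $m(q+1-3^{e+1})=q^2-q+1$. The right-hand side is congruent to $1$ modulo $q(q-1)$ and to $3$ modulo $q+1$, and $3$ does not divide $q+1$. Hence $m$ is coprime to $q(q^2-1)$, which is the order of the centralizer of an involution.

Take a subgroup $\langle a\rangle:C_6$ of $G$ with $a$ of order $m$, as in (R3)(b), and let $\rho_0$ be an involution in it. The element $aa^{\rho_0}$ lies in $\langle a\rangle\cap C_G(\rho_0)=1$. So $\rho_0$ inverts $a$, and $\rho_1:=\rho_0a$ is an involution. Let $\rho_2$ be any involution in $L_{\rho_0}$.

The order of $H:=\langle\rho_0,\rho_1,\rho_2\rangle$ is divisible by $4$ and by $m$. In particular, $H$ does not centralize an involution. Suppose that $H$ lies in a subfield subgroup $\Ree(r)$, where $q=r^p$ and necessarily $p\geq3$. Then $m$ divides $r^3(r-1)(r^3+1)$. Since $r-1$ divides $q-1$, it follows that $m$ divides $r^3+1$. This is impossible, because $r^3+1\leq q+1<m$. Thus $H=G$ by Lemma~\ref{proper}.

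It remains to check the intersection property. As $G$ is not dihedral, no $\rho_i$ lies in the subgroup generated by the other two. This settles all cases except those in which $J$ and $K$ are distinct sets of size $2$. It also shows that the four-group $\langle\rho_0,\rho_2\rangle$ meets $\langle\rho_0,\rho_1\rangle$ in $\langle\rho_0\rangle$, and meets $\langle\rho_1,\rho_2\rangle$ in $\langle\rho_2\rangle$. Finally,
\[
\langle\rho_0,\rho_1\rangle\cap\langle\rho_1,\rho_2\rangle=B\langle\rho_1\rangle,
\qquad\text{where } B:=\langle a\rangle\cap\langle\rho_1,\rho_2\rangle .
\]
The group $B$ has odd order, so it is normal in each of the dihedral groups $\langle\rho_0,\rho_1\rangle$ and $\langle\rho_1,\rho_2\rangle$. It is therefore normal in the simple group $G$, and so $B=1$.
\end{proof}

Lemmas~\ref{nonsimple}, \ref{redundant} and~\ref{rank3} together prove Theorem~\ref{main}.

\end{document}
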